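# Greedy aperiodic colorings and balanced tilings of Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A greedy rule gives a limit aperiodic 2-coloring of every countable group with an element of infinite order. From it we obtain short proofs of the theorems of Dranishnikov and Schroeder on colorings of hyperbolic groups and on limit strongly aperiodic, strictly balanced tilings of the Davis complex.

## §0 Introduction

In [DS] Dranishnikov and Schroeder proved that the Davis complex of any Coxeter group has a tiling which, together with all its limit tilings, is strongly aperiodic and strictly balanced (Corollary 2 there). They also found a limit aperiodic coloring of every torsion free hyperbolic group by 9 colors (Theorem 2 there). Their proofs use square free sequences, thin triangles, actions on products of trees, and a case analysis of regions bounded by walls. Here both results are proved without these tools.

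The coloring theorem has since been extended to all countable groups and two colors by Gao, Jackson and Seward [GJS]. Aubrun, Barbieri and Thomassé [ABT] shortened the proof by means of the Lovász local lemma, and Rosenfeld [R] replaced the local lemma by an inductive count of admissible patterns. These two proofs treat all possible periods at once, by estimating a series, and then obtain a coloring by compactness. Limit aperiodic tilings of more general spaces are constructed in [AB]. Aperiodicity alone does not give strict balance, for which the only earlier proof we know is that of Dranishnikov and Schroeder.

We color the cosets of an infinite cyclic subgroup one after another. On each coset every possible period has an arithmetic progression to itself. Different periods therefore never compete, no choice is ever revised, and the only estimate is that $2^{L/q}>2L$ for large $L$. The argument does not cover infinite torsion groups, but these are neither hyperbolic nor Coxeter groups. Filling progressions separately is the idea behind Toeplitz sequences [JK]. Giving each period a sparse set, which carries more words than there are constraints, is an idea of [GJS]. Ordering the cosets is what makes their marker structures unnecessary.

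The tiling is obtained by writing a coloring of the even subgroup on the faces of the even chambers, in the form of signs. Aperiodicity is then immediate, and strict balance takes two inequalities. A Coxeter group with generating set $S$ needs at most $2^{|S|}$ tiles.

We construct the coloring in §1, fix the terminology for tilings in §2, and prove the tiling theorem in §3. This completes the proof of both main results. The independent §4 adds short proofs of the two theorems of [DS] about walls.

## §1 Aperiodic coloring of non-torsion groups

Let $F$ be a finite set of colors. A countable group $G$ acts on the compact space $F^G$ of colorings by $(g\phi)(x)=\phi(g^{-1}x)$.

DEFINITION. A coloring is *aperiodic* if its stabilizer is trivial. The members of the orbit closure $\overline{G\phi}$, including $\phi$ itself, are the *limit colorings* of $\phi$. If all of them are aperiodic, then $\phi$ is *limit aperiodic*.

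**Theorem 1.** *Let $G$ be a countable group with an element $a$ of infinite order, and let $|F|\ge2$. There is a coloring $\phi:G\to F$ all of whose limit colorings are aperiodic and surjective.*

*Proof.* List the nontrivial elements of $G$ as $c_1,c_2,\dots$. For $n\ge0$ put $q_n=2^{n+1}$ and $P_n=2^n+q_n\mathbf Z$. These progressions partition $\mathbf Z\setminus\{0\}$. Fix a positive multiple $L_n$ of $q_n$ with
$$2^{L_n/q_n}>2L_n .$$

Enumerate the cosets $x\langle a\rangle$ and color them in this order. On the current coset choose a point $x$ and identify $xa^i$ with the integer $i$. Color $0$ arbitrarily, and color $P_0$ by running cyclically through $F$. For $n\ge1$ color $P_n$ as follows.

(a) Suppose $c_n=a^d$. Translation by $q_nd$ preserves $P_n$ and has infinite orbits. Use two colors alternately along each orbit.

(b) Suppose $c_n\notin\langle a\rangle$. Cut $\mathbf Z$ into intervals $I$ of $L_n$ integers. For each $j\in I$, and each of the points $y=xa^jc_n^{\pm1}$ that lies on an earlier coset, forbid the word
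$$\big(\phi(ya^{i-j})\big)_{i\in I\cap P_n}.$$
At most $2L_n$ words are forbidden, and there are at least $2^{L_n/q_n}$ words on $I\cap P_n$. Color $I\cap P_n$ by a word that is not forbidden.

This defines $\phi$. For every $g\in G$ it has three properties.

1. The colors $\phi(ga^i)$, $0\le i<2|F|$, exhaust $F$.
2. If $c_n\in\langle a\rangle$, then $\phi(ga^i)\ne\phi(gc_n^{q_n}a^i)$ for some $0\le i<q_n$.
3. If $c_n\notin\langle a\rangle$, then $\phi(ga^i)\ne\phi(gc_na^i)$ for some $|i|<L_n$.

The first comes from $P_0$ and the second from (a). For the third, note that $g$ and $gc_n$ lie on different cosets. Apply (b), taking for $xa^j$ the one on the later coset and for $y$ the other.

On any finite set, a limit coloring $\psi$ agrees with some translate $z\mapsto\phi(gz)$. Hence $\psi$ satisfies (1)–(3) with $g=e$. By (1) it is surjective. By (2) and (3) the identity $\psi(c_nz)=\psi(z)$, $z\in G$, fails for every $n$. ∎

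**Corollary 1.** *Every hyperbolic group has a limit aperiodic coloring by two colors.*

*Proof.* In a finite group give $e$ one color and all other elements the second. An infinite hyperbolic group has an element of infinite order, so Theorem 1 applies. The existence of this element is obvious in the torsion free case treated in [DS], and in general it is [BH, III.Γ.2.22]. ∎

## §2 Space of signed tilings

Let $\Gamma$ be a Coxeter group with finite nonempty generating set $S$. Its Davis complex $X$ is the union of the chambers $gC$, $g\in\Gamma$ (see [D]). For each $s\in S$ the chamber $gC$ has one face of type $s$, which it shares with $gsC$.

We use tilings in the sense of [BW] and [DS]. A set of tiles $(\mathcal T,\mathcal F)$ consists of finitely many tiles whose faces are marked by elements of $\mathcal F$, together with an involution $o$ of $\mathcal F$. In a tiling, a face marked $f$ is glued to a face marked $o(f)$.

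DEFINITION. A *signed tiling* of $X$ is a function $\alpha:\Gamma\times S\to\{\pm1\}$ such that
$$\alpha(gs,s)=-\alpha(g,s).$$
Its tiles are the chambers, and the face of type $s$ of $gC$ is marked $(s,\alpha(g,s))$. Here $\mathcal F=S\times\{\pm1\}$ and $o(s,\varepsilon)=(s,-\varepsilon)$.

As in the geometric resolutions of [DS], the two signs stand for a tab and the matching notch. A signed tiling uses at most $2^{|S|}$ different tiles, and every element of $\mathcal F$ occurs in it.

The signed tilings form a compact space under pointwise convergence, and $\Gamma$ acts on it by $(\gamma\alpha)(g,s)=\alpha(\gamma^{-1}g,s)$. The *limit tilings* of $\alpha$ are the members of $\overline{\Gamma\alpha}$. A tiling is *strongly aperiodic* if its stabilizer is trivial.

DEFINITION. A *weight function* is a map $w:\mathcal F\to\mathbf Z$ with $w(o(f))=-w(f)$. The weight of a tile is the sum of the weights of its faces. A tiling is *strictly balanced* if, whenever $w$ is nonzero on some face of the tiling, the tiling contains both a tile of positive weight and a tile of negative weight.

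For signed tilings $o$ has no fixed points, and the integers $w_s=w(s,+1)$ can be chosen arbitrarily.

REMARK. We have followed [DS] in taking $\Gamma$ as the isometry group of $X$. The standard piecewise Euclidean metric may have more isometries, but for signed tilings this makes no difference.

Indeed, let an isometry carry a signed tiling, with its marks, to itself. Composing it with an element of $\Gamma$ gives an isometry $h$ that preserves $C$ and the types of faces. By induction on word length, $h$ preserves every chamber and every face. Let $P$ be a maximal Coxeter cell. Its interior is open in $X$ and locally Euclidean. The chambers meeting this interior have only the center of $P$ in common, and near the center they are simplicial cones. So $h$ fixes the center and the edges of these cones near it, and is the identity near the center. Geodesics do not branch in the interior of $P$, so $h$ is the identity on $P$. The maximal cells cover $X$, and hence the original isometry belongs to $\Gamma$.

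Further, any sequence of isometries can be written as $k_j\gamma_j$, where $\gamma_j\in\Gamma$ and $k_j$ moves a base point of $C$ by at most $\operatorname{diam}C$. Along a subsequence both $k_j$ and $\gamma_j\alpha$ converge. Thus every limit of isometric images of $\alpha$ is an isometric image of a member of $\overline{\Gamma\alpha}$.

## §3 Balanced aperiodic tiling of Davis complex

**Theorem 2.** *The Davis complex of every Coxeter group $\Gamma$ has a signed tiling which, together with all its limit tilings, is strongly aperiodic and strictly balanced.*

*Proof.* Let $\Gamma^+$ be the index two subgroup of elements of even length. Fix $t\in S$, and put $S'=S\setminus\{t\}$ and $F=\{\pm1\}^{S'}$. We need a coloring $\phi:\Gamma^+\to F$ all of whose limit colorings are aperiodic and surjective.

If $\Gamma$ is infinite, then $|F|\ge2$. Being finitely generated and linear, $\Gamma$ has a torsion free subgroup of finite index (Selberg's lemma, see [D, §6.12]). So $\Gamma^+$ has an element of infinite order, and Theorem 1 provides $\phi$.

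If $\Gamma$ is finite, then $|\Gamma|\ge2^{|S|}$, because no element of $S$ lies in the subgroup generated by the others. So $|\Gamma^+|\ge|F|$, and we take any surjection $\phi$ that gives $e$ a color of its own. (If $|F|=1$, then $\Gamma^+=\{e\}$.)

Every face lies between an even chamber and an odd one, so a signed tiling can be prescribed freely on the even chambers. For a coloring $\psi:\Gamma^+\to F$ define $\alpha_\psi$ by
$$\alpha_\psi(g,t)=+1,\qquad \big(\alpha_\psi(g,s)\big)_{s\in S'}=\psi(g)\qquad(g\in\Gamma^+).$$
We show that $\alpha_\phi$ is the required tiling. The map $\psi\mapsto\alpha_\psi$ is a continuous, injective, $\Gamma^+$-equivariant map of compact spaces, and $\Gamma=\Gamma^+\cup t\Gamma^+$. Hence every limit tiling of $\alpha_\phi$ is $\alpha_\psi$ or $t\alpha_\psi$ for some limit coloring $\psi$ of $\phi$. It suffices to examine $\alpha_\psi$.

*Aperiodicity.* The face of type $t$ has sign $+1$ on even chambers and $-1$ on odd chambers. An element of $\Gamma$ fixing $\alpha_\psi$ is therefore even. It then fixes $\psi$, so it is trivial.

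*Balance.* Given a weight function $w$, the tile $gC$ has weight
$$W(g)=\sum_{s\in S}\alpha_\psi(g,s)w_s .$$
Assume that $W\ge0$ everywhere. We show that $w=0$.

Put $m=\sum_{s\in S'}|w_s|$. Since $\psi$ is surjective, there are even elements $g,h$ such that for all $s\in S'$ the face of type $s$ has weight $-|w_s|$ in $gC$ and weight $|w_s|$ in $hC$. First,
$$0\le W(g)=w_t-m .$$
Next let $s\in S'$. In the odd chamber $hsC$ the face of type $t$ has weight $-w_t$, and the face of type $s$ has weight $-|w_s|$. Therefore
$$0\le W(hs)\le -w_t-|w_s|+(m-|w_s|)\le-2|w_s| .$$
So $w_s=0$ for all $s\in S'$. Now $W(e)=w_t$ and $W(t)=-w_t$, whence $w_t=0$ as well.

Thus every nonzero $w$ gives some tile negative weight. Applying this to $-w$ gives a tile of positive weight. ∎

## §4 Aperiodic coloring of walls

The tiling in [DS] is built from colored, oriented walls, by Theorems 5 and 6 of that paper. We did not need these two theorems above, but they also have short proofs.

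The wall of a reflection is its fixed set in $X$. We identify the set of walls with the set $R$ of reflections, on which $\Gamma$ acts by conjugation. We use the following standard facts [D]. Point stabilizers in $\Gamma$ are finite. Each wall is connected and divides $X$ into two half-spaces. Adjacent chambers are separated only by the wall containing their common face. Finally, by the theorems of Malcev and Selberg on finitely generated linear groups, there are normal subgroups of finite index
$$\Gamma=\Gamma_0\supseteq\Gamma_1\supseteq\cdots$$
with trivial intersection and with $\Gamma_1$ torsion free.

The next proof adapts to walls the Toeplitz colorings of residually finite groups (compare [CP]). Residual finiteness was already applied to wall colorings in [DS0], and the use of a torsion free subgroup to keep walls apart is as in [DJ].

**Theorem 3.** *The walls have a finite coloring such that distinct walls of one color are disjoint, and such that an element of $\Gamma$ fixing a limit coloring acts trivially on the set of walls.*

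*Proof.* For $s\in S$ consider the sets $R_n=R\cap s\Gamma_n$. They decrease, and their intersection is $\{s\}$. Let $\phi_s(r)$ be the parity of the number of distinct sets among the $R_n$ that contain $r$, or $0$ if this number is infinite.

Suppose $R_n\ne R_{n+1}$. Then $\phi_s$ is constant on $R_n\setminus R_{n+1}$. It takes the other value on $R_m\setminus R_{m+1}$, where $m>n$ is the next index for which this set is nonempty. If there is no such $m$, it takes the other value on $R_{n+1}=\{s\}$.

Put $\phi(r)=\big(r\Gamma_1,(\phi_s(r))_{s\in S}\big)$. If the walls of $r$ and $r'$ meet and have the same color, then $rr'$ is an element of finite order in $\Gamma_1$, so $r=r'$.

Let $g$ fix $\psi=\lim\gamma_j\phi$. Passing to a subsequence, we may assume that for each $n$ the coset $\gamma_j\Gamma_n$ is eventually a fixed coset $b_n\Gamma_n$. For a given $s$, the set $\gamma_jR_n\gamma_j^{-1}$ is then eventually equal to
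$$D_n=R\cap b_nsb_n^{-1}\Gamma_n .$$
Two conjugates of $D_n$ are equal or disjoint.

We show by induction that $g$ preserves every $D_n$, starting from $D_0=R$. Suppose that $g$ preserves $D_n$ and that $D_{n+1}\ne D_n$. The component $\psi_s$ is constant on $D_n\setminus D_{n+1}$ and takes the other value at some $r\in D_{n+1}$. So $grg^{-1}\in D_{n+1}$, and $g$ preserves $D_{n+1}$.

It follows that $g$ commutes modulo $\Gamma_n$ with all the elements $b_nsb_n^{-1}$, $s\in S$, and these generate $\Gamma$. Since $n$ is arbitrary, $g$ is central and acts trivially on $R$. ∎

An orientation of a wall designates one of its sides as positive. Given colored, oriented walls, mark each face of a chamber by the color $c$ of its wall and the sign $\varepsilon$ of the side on which the chamber lies. With $o(c,\varepsilon)=(c,-\varepsilon)$, this tiling is a *geometric resolution* of the coloring. We use the alternating orientation of [DS] and replace their case analysis by the maximum principle.

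**Theorem 4.** *A finite coloring of the walls in which distinct walls of one color are disjoint has a geometric resolution all of whose limit tilings are strictly balanced.*

*Proof.* For a color $c$ put $u_c(g)=(-1)^k$, where $k$ is the number of walls of color $c$ separating $gC$ from $C$. Give each face of $gC$ of color $c$ the sign $u_c(g)$. Crossing such a face changes $u_c$ and no other $u_{c'}$.

These signs orient the walls. Indeed, take two chambers with faces on a wall $M$ of color $c$, lying on the same side of $M$. Any other wall of color $c$ misses the connected set $M$, and so cannot separate them. Hence they have the same value of $u_c$.

Consider any limit tiling. Along a subsequence the corresponding translates of all the $u_c$ converge. So the limit tiling also has functions $u_c:\Gamma\to\{\pm1\}$ that give its signs and obey the same rule for crossing faces.

Given a weight function $w$, put $u=\sum_c w(c,+1)u_c$. The face of type $s$ of $gC$ has weight $\frac12(u(g)-u(gs))$, so the tile $gC$ has weight
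$$\tfrac12\sum_{s\in S}\big(u(g)-u(gs)\big).$$
If some face has nonzero weight, then $u$ is not constant. It takes finitely many values and the Cayley graph is connected, so some maximum point of $u$ has a neighbor where $u$ is smaller. The tile at this maximum point has positive weight. Replacing $w$ by $-w$ gives a tile of negative weight. ∎

REMARK. Theorems 3 and 4 together give a version of Theorem 2 in which the marks come from colored, oriented walls. An element $g\in\Gamma$ fixing a limit tiling preserves every wall together with its orientation. Then no wall separates $C$ from $gC$, and so $g=e$.

## References

[AB] J. A. Álvarez López, R. Barral Lijó, *Limit aperiodic and repetitive colorings of graphs*, arXiv:1807.09256.

[ABT] N. Aubrun, S. Barbieri, S. Thomassé, *Realization of aperiodic subshifts and uniform densities in groups*, Groups Geom. Dyn. 13 (2019), 107–129.

[BH] M. Bridson, A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.

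[BW] J. Block, S. Weinberger, *Aperiodic tilings, positive scalar curvature, and amenability of spaces*, J. Amer. Math. Soc. 5 (1992), 907–918.

[CP] M. I. Cortez, S. Petite, *G-odometers and their almost one-to-one extensions*, J. London Math. Soc. 78 (2008), 1–20.

[D] M. Davis, *The geometry and topology of Coxeter groups*, Princeton University Press, 2008.

[DJ] A. Dranishnikov, T. Januszkiewicz, *Every Coxeter group acts amenably on a compact space*, Topology Proc. 24 (1999), 135–141.

[DS0] A. Dranishnikov, V. Schroeder, *Embedding of hyperbolic Coxeter groups into products of binary trees and aperiodic tilings*, arXiv:math/0504566.

[DS] A. Dranishnikov, V. Schroeder, *Aperiodic colorings and tilings of Coxeter groups*, Groups Geom. Dyn. 1 (2007), 311–328. Statement numbers refer to arXiv:math/0611084.

[GJS] S. Gao, S. Jackson, B. Seward, *A coloring property for countable groups*, Math. Proc. Cambridge Philos. Soc. 147 (2009), 579–592.

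[JK] K. Jacobs, M. Keane, *0-1-sequences of Toeplitz type*, Z. Wahrscheinlichkeitstheorie verw. Gebiete 13 (1969), 123–131.

[R] M. Rosenfeld, *Finding lower bounds on the growth and entropy of subshifts over countable groups*, arXiv:2204.00394.
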